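\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ps}{\partial_*}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bU}{\mathbf{U}}

\title{Optimal rate of the vanishing viscosity limit to the planar rarefaction wave with vacuum for 3-D full compressible Navier-Stokes equations}
\author{Claude}
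\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast solutions of the 3-D full compressible Navier-Stokes (N-S) equations, with viscosity and heat conductivity proportional to $\e\theta^\alpha$, can converge to a planar rarefaction wave connected to the vacuum. Put $\sigma=\gamma-\alpha(\gamma-1)$. If $\sigma<2$, which covers all $1<\gamma\le2$ and $\alpha>0$, we construct global solutions converging in $L^\infty(\R^3)$ at the rate $\e^{1/2}$, uniformly for $t\ge h>0$, and we prove that no family of solutions converges faster. If $\sigma\ge2$, every exponent below $1/\sigma$ is attained. For positive bulk viscosity, $1/\sigma$ cannot be exceeded when the entropy density is included in the error. The wave has arbitrary strength, and small periodic and localized three-dimensional perturbations are allowed. The main ingredient is an approximate solution of arbitrary order, valid for all time, which radiates no waves toward the vacuum.
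\end{abstract}

\section{Introduction and Main Result}

We consider the 3-D full compressible N-S equations
\begin{align}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=\e\dv\cT,\qquad\qquad (t,x)\in\R_+\times\R^3,\\
\E_t+\dv((\E+p)u)=\e\dv(\kappa(\theta)\nabla\theta+\cT u),
\end{cases}
\end{align}
for the density $\rho$, velocity $u$ and temperature $\theta$ of an ideal polytropic gas. We write $x=(x_1,x')$. With $R=\gamma-1$, the pressure, total energy and entropy are
\[
p=R\rho\theta,\qquad \E=\rho\big(\theta+\tfrac12|u|^2\big),\qquad S=\log\theta-R\log\rho .
\]
The stress tensor and the heat conductivity are
\[
\cT=\theta^\alpha\,\mathbb S(u),\qquad \mathbb S(u)=2\mu_1\mathbb D(u)+\lambda_1\dv u\,\mathbb I,\qquad \kappa(\theta)=\kappa_1\theta^\alpha,
\]
where $\mathbb D(u)$ is the symmetric part of $\nabla u$. Throughout the paper,
\[
\gamma>1,\qquad\alpha\ge0,\qquad\mu_1>0,\qquad\kappa_1>0,\qquad2\mu_1+3\lambda_1\ge0 .
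\]

For $\e=0$, \eqref{NS} is the Euler system. Given $\rho_+,\theta_+>0$ and $u_{1+}\in\R$, set
\[
j=\frac2{\gamma-1},\qquad b=j+1,\qquad c_+=\sqrt{\gamma R\theta_+},\qquad u_{1-}=u_{1+}-jc_+ .
\]
The planar 3-rarefaction wave that joins the vacuum on the left to $(\rho_+,u_{1+}e_1,\theta_+)$ is
\begin{align}\label{wave}
(\rho^r,u^r,\theta^r)=\Big(\rho_+\frac{(c^r)^j}{c_+^j},\ (u_{1-}+jc^r)e_1,\ \theta_+\frac{(c^r)^2}{c_+^2}\Big),\qquad
c^r=\min\Big\{c_+,\frac1b\Big(\frac{x_1}t-u_{1-}\Big)_+\Big\}.
\end{align}
Its entropy is a constant $S_+$. We measure the distance to this wave through quantities that make sense at the vacuum:
\[
\bU=(\rho,m,n,\rho S),\qquad m=\rho u,\quad n=\rho\theta,\qquad\qquad \bU^r=(\rho^r,m^r,n^r,\rho^rS_+).
\]

Away from the vacuum, the inviscid limit to a rarefaction wave was justified in one dimension by Xin \cite{Xin}, Jiang-Ni-Sun \cite{JNS} and Xin-Zeng \cite{XZ}. In several dimensions it was justified on bounded time intervals by Li-Wang-Wang \cite{LWW20,LWW22}. Recently, He-Huang-Liu-Xu \cite{HHLX} and Duan-Huang-Li-Xu \cite{DHLX} obtained time-decay rates toward weak rarefaction waves without vacuum. The rate $(1+t)^{-12/25}$ of \cite{DHLX}, proved for planar solutions with constant coefficients, becomes $\e^{12/25}$ after rescaling.

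The known rates with vacuum are much slower. Huang-Li-Wang \cite{HLW} introduced the cut-off of the wave at a small density for the 1-D isentropic equations, and Bian-Wang-Xie \cite{BWX} treated the 3-D isentropic equations. For the full system with $\alpha>0$, Li-Wang-Wang \cite{LWW} in one dimension and Hou-Liu-Wang-Xu \cite{HLWX} in three dimensions constructed global solutions for which $(\rho,m,n)$ converges for $t\ge h>0$ at the respective rates
\begin{align}\label{old}
\e^{\frac1{18\gamma+12\alpha(\gamma-1)}}|\log\e|\qquad\text{and}\qquad\e^{\frac1{4\gamma(9\gamma(\alpha+2)-3)}}|\log\e| .
\end{align}
The second result allows small periodic perturbations whose period is at most $\e$.

In this paper we find the optimal exponent. It is governed by the number
\[
\sigma=\gamma-\alpha(\gamma-1),
\]
because the Knudsen number of the wave at density $\rho$ and time $t$ is of order $\e\rho^{-\sigma}/t$. As in \cite{HLW,LWW,HLWX}, we use well-prepared data. Let $\Torus_L=\R/L\mathbb Z$ and $\Omega_L=\R\times\Torus_L^2$, and prescribe
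\begin{align}\label{data}
(\rho,m,\E)(0,x)=(\tilde\rho,\tilde m,\tilde\E)(0,x_1)+P_0(x)+P_1(x),\qquad\int_{\Torus_L^3}P_0\,dx=0 .
\end{align}
Here the smooth planar profile depends on $\e$ and is constructed in Section \ref{sec2}. The perturbation $P_0\in H^5(\Torus_L^3)$ is periodic in all directions, and $P_1\in H^3(\Omega_L)$. Our main results are as follows.

\begin{Thm}\label{mt}
Let $a_*=\frac12$ if $\sigma<2$, and let $a_*$ be any number in $(0,\frac1\sigma)$ if $\sigma\ge2$. Let $B\ge1$. There exist $N_0,\e_0>0$ and profiles in \eqref{data}, converging as $\e\to0$ to the Riemann data of \eqref{wave} for $x_1\ne0$, with the following property. If
\[
0<\e<\e_0,\qquad\e^B\le L\le\e^{-B},\qquad\eta:=\|P_0\|_{H^5(\Torus_L^3)}+\|P_1\|_{H^3(\Omega_L)}\le\e^{N_0},
\]
then \eqref{NS}, \eqref{data} has a unique global solution $U^\e=(\log\rho^\e,u^\e,\theta^\e)$ with $\theta^\e>0$ and
\[
U^\e-\hat U\in C([0,\infty);H^3(\Omega_L)),\qquad\nabla(u^\e-\hat u,\theta^\e-\hat\theta)\in L^2(0,\infty;H^3(\Omega_L)),
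\]
where $\hat U$ is the ansatz \eqref{ansatz}. The solution is smooth if the data are. For every $h>0$ there is a constant $C_h$, independent of $\e,L,P_0,P_1$, such that
\begin{align}\label{rate}
\sup_{t\ge h}\|\bU^\e(t)-\bU^r(t)\|_{L^\infty(\R^3)}\le C_h\e^{a_*}.
\end{align}
\end{Thm}

\begin{Thm}\label{mt1}
For every $h>0$ there are $c_h,\e_h>0$ such that, for $0<\e<\e_h$, every solution of \eqref{NS} in $C([h,2h];H^3_{\rm loc}(\R^3))$ with $\rho,\theta>0$ satisfies
\begin{align}\label{low1}
\sup_{h\le t\le2h}\|(\rho,m,n)-(\rho^r,m^r,n^r)\|_{L^\infty(\R^3)}\ge c_h\e^{1/2}.
\end{align}
If $\sigma>2$ and $2\mu_1+3\lambda_1>0$, it also satisfies
\begin{align}\label{low2}
\sup_{h\le t\le2h}\|\bU-\bU^r\|_{L^\infty(\R^3)}\ge c_h\e^{1/\sigma}.
\end{align}
\end{Thm}

\begin{Rem}
For $\sigma<2$ the best possible rate is exactly $\e^{1/2}$, for $(\rho,m,n)$ as well as for $\bU$. This range contains all $\gamma\le2$ with $\alpha>0$, and all $\gamma>1$ with $\alpha\ge1$. For $\gamma=\frac53$ and $\alpha=\frac12$, the exponents in \eqref{old} are $\frac1{34}$ and $\frac1{230}$. If $2\mu_1+3\lambda_1>0$, as in \cite{HLWX}, the supremum of the attainable exponents for $\bU$ is $1/\max\{2,\sigma\}$ for all $\gamma$ and $\alpha$. This is larger than both exponents in \eqref{old}.
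\end{Rem}

\begin{Rem}
For $\sigma\ge2$ we do not prove that the endpoint $\e^{1/\sigma}$ is attained, and the proof of \eqref{low2} uses the component $\rho S$. The period in Theorem \ref{mt} may be fixed, or even large. On the other hand, we do not compute $N_0$, which depends on $\gamma,\alpha,a_*,B$, and we do not study the decay of the non-zero Fourier modes considered in \cite{HLWX}.
\end{Rem}

We now outline the proof. Following \cite{HLW,LWW}, we cut off the wave at a small density, and we smooth it along characteristics as in \cite{MN}. We give it tails of order $\e/x_1$, so that the head of the fan is never sharper than the viscous scale. The viscous correction of the third family is found from a Burgers-type equation, as in the theory of viscous rarefaction waves \cite{SZ,LY,DHLX}.

Viscosity also generates waves of the other two families. They travel into the cold, thin gas, where they are too large for the energy method. The key step is to cancel them to every order, by solving their transport equations backward from $t=+\infty$. The hyperbolic wave of \cite{LWW20,LWW22} is a related first-order correction, and the use of high-order approximations in viscous limits goes back at least to \cite{GX}. Once the residual is $O(\e^N)$ with $N$ arbitrary, the stability estimate may lose any fixed power of $\e$. We obtain it from the relative entropy, as in \cite{LWW}, and the density estimate of \cite{MNd}. Periodic perturbations are carried by an ansatz of the type introduced in \cite{HXY}. The bound \eqref{low1} comes from the corner at the head of the fan, and \eqref{low2} from the entropy produced at density $\e^{1/\sigma}$.

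We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_{H^s_{ul}}$ for the supremum of the $H^s$ norms over unit cubes. The constants $c,C$ are independent of $\e$ and $t$.

\section{Preliminaries}\label{sec2}

By a Galilean transformation and a change of units, which multiplies $\mu_1,\lambda_1,\kappa_1$ by a common constant, we may assume
\[
\rho_+=c_+=1,\qquad u_{1-}=0,\qquad\theta_+=1/(\gamma R).
\]
Put $D=\p_t+u\cdot\nabla$, $Q=\dv(\kappa\nabla\theta)+\cT:\nabla u$ and $\mu_*=2\mu_1+\lambda_1$. For $U=(\log\rho,u,\theta)$, the system \eqref{NS} reads $\cN(U)=0$, where $\cN=(\cN_0,\cN_1,\cN_2)$ is
\[
\cN(U)=\Big(D\log\rho+\dv u,\ \ Du+R\nabla\theta+R\theta\nabla\log\rho-\frac\e\rho\dv\cT,\ \ D\theta+R\theta\dv u-\frac\e\rho Q\Big).
\]

Let $q=\min\{1,\gamma/2\}$, and fix $a>a_*$ with
\begin{align}\label{a}
a<\tfrac23,\qquad a(\sigma+1-q)<1 .
\end{align}
This is possible. If $\sigma\ge2$, then $\gamma\ge2$ and $q=1$. If $\sigma<2$, then $\sigma+1-q<2$, since either $q=1$ or $\sigma+1-q\le1+\gamma/2<2$. Set
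\[
\nu=\e^a,\qquad A=K(\e+\nu^2),\qquad T_*=\e^{-M},\qquad\delta=\e^{a_0}.
\]
We shall choose first $M$ large, then $K$ large, and then $\e$ small. By \eqref{a}, we can fix $a_0>0$ so small that, for small $\e$,
\begin{align}\label{delta}
\e\varrho^{-\sigma}\le\delta^4\nu^{3/2}\varrho^{-q-1/2}\quad(\nu\le\varrho\le1),\qquad A\le\delta^4\nu .
\end{align}
Indeed, it suffices to check the first inequality at $\varrho=\nu$ and $\varrho=1$.

\subsection{Rarefaction Wave}

Let $\xi_-=\nu^{(\gamma+1)/2}$ and $z_-=\log\xi_-$. For $z\in\R$ define
\begin{gather*}
\xi=\frac{\xi_-+e^z}{1+e^z},\qquad y=\frac{\xi'}\xi=\frac{(1-\xi)e^z}{\xi_-+e^z},\qquad\bar c=\xi^{1/b},\qquad(\bar\rho,\bar u_1,\bar\theta)=(\bar c^j,j\bar c,\theta_+\bar c^2),\\
\vartheta=\Big(\frac\nu{\bar\rho}\Big)^{1/2},\qquad\bar\e=\e\bar\rho^{-\sigma},\qquad\Theta_0=\frac{A+(1-\xi)\vartheta^2}y .
\end{gather*}
Thus $\bar\rho=\xi^{2/(\gamma+1)}$ increases from $\nu$ to $1$. We denote by $U_\pm$ the end states at $z=\pm\infty$. Introduce the coordinates $(t,z)$ by
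\[
x_1=b\bar c(z)t+X(z),\qquad X'=\bar c\,\Theta_0,
\]
with $X(z_-)=0$ if $\gamma\ge3$ and $X(0)=0$ if $\gamma<3$. Since $b\bar c=\bar u_1+\bar c$, the triple $(\bar\rho,\bar u_1,\bar\theta)$ is a smooth 3-rarefaction wave of the Euler system. Put
\[
\ell=yt+\Theta_0,\qquad\Theta=t+\Theta_0,\qquad\tau=\frac\ell y,\qquad\ps=\frac1\ell\p_z,\qquad g=\ps\log\bar c=\frac1{b\tau}.
\]
Then $\p x_1/\p z=\bar c\ell$, so that
\begin{align}\label{chain}
\bar c\,\p_{x_1}=\ps,\qquad\p_t|_{x_1}=\p_t|_z-b\ps .
\end{align}
Up to Lemma \ref{lin}, $\p_t$ is taken at fixed $z$. The corrections of the three families will be measured by the weights
\[
W_1=\frac{\nu\bar\rho^{-q}}{\Theta+\vartheta},\qquad W_2=\frac{\nu\bar\rho^{-q}\vartheta}\Theta,\qquad W_3=\frac{\Theta_0}\tau=\frac{y\Theta_0}\ell .
\]

We write $f=\cO(G)$ if for each integer $k_0$ there is a constant $C$, independent of $K$ and $\e$, such that
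\[
|\Theta^i\p_t^i\p_z^kf|\le CG\quad\text{on }[0,\infty)\times\R,\qquad i+k\le k_0,
\]
provided $K$ is large, depending on $k_0$ and $M$, and $\e$ is then small enough. Only finitely many derivatives will be used in the end. These bounds multiply, and they are preserved by $\p_z$ and $\Theta\p_t$. Each of $\xi,1-\xi,y,\Theta_0,\ell,\Theta,\tau$, and each of their real powers, is $\cO$ of itself.

\begin{Lem}\label{sr}
We have
\begin{gather}
\nu\le\vartheta^2\le\Theta_0\le\ell\le\Theta\le\tau,\qquad A\le y\Theta_0\le2,\qquad\Theta_0\ge A\xi_-e^{|z|},\label{w1}\\
A\tau\le\ell^2,\qquad\sqrt{A/\tau}\le\min\{y,\delta^2\},\label{w2}\\
W_2\le2W_1,\qquad W_1\le\Theta_0/\Theta,\qquad W_3\le y,\qquad W_1W_2\le Cy\Theta_0/\Theta,\label{w3}\\
\bar\e\le\delta^4\Theta W_2\le\delta^4\Theta_0,\qquad\e\le y\Theta_0/K,\qquad\bar\e-\e=\cO(\delta^4y\Theta_0).\label{w4}
\end{gather}
Moreover, $\bar\rho(0,x_1)\to\mathbf 1_{\{x_1>0\}}$ for $x_1\ne0$ as $\e\to0$, and for $t\ge h$,
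\begin{align}\label{w5}
|\bar\rho-\rho^r|+\bar\rho\big(\sqrt{A/\tau}+W_1+W_2+W_3\big)\le C_{h,K}\,\e^{a_*}.
\end{align}
\end{Lem}

\begin{proof}
The bounds \eqref{w1} follow from $y\le1-\xi$ and $1/y\ge e^z+\xi_-e^{-z}$. Then \eqref{w2} follows from $y\ell\ge A$ and \eqref{delta}. For \eqref{w3}, note that $W_2/W_1=\vartheta+\vartheta^2/\Theta$, $W_1\le\vartheta^2/\Theta$ and $W_1W_2\le\vartheta^4/\Theta$. Here $\vartheta^4\le C\nu^2\le CA$ if $\xi\ge\frac12$, and $\vartheta^4\le2(1-\xi)\vartheta^2$ otherwise. By \eqref{delta}, $\bar\e\le\delta^4\Theta W_2\le\delta^4\vartheta^2$ and $\e\le\delta^4\vartheta^2$. Since $\bar\e-\e=\cO((1-\xi)(\bar\e+\e))$, we obtain \eqref{w4}.

Let $z_+=-\frac12\log A$ and $\eta_*=\nu|\log\e|+\sqrt A$, so that $\eta_*\le C_K\e^{a_*}$. On $[z_-,0]$ we have $X'\le C\nu\bar c/\bar\rho$, and $\bar c/\bar\rho=\bar\rho^{(\gamma-3)/2}$ is monotone. On $[0,\infty)$ we have $X'\le C(\nu+Ae^z)$. By the normalization of $X$,
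\[
|X|\le C\nu|\log\e|\,\bar c/\bar\rho\ \text{ on }[z_-,0],\qquad|X|\le C\eta_*\ \text{ on }[0,z_+].
\]
In particular $X(z_\pm)\to0$, which gives the limit at $t=0$. For $z\in[z_-,z_+]$ and $t\ge h$,
\[
\frac{x_1}{bt}=\bar c\Big(1+O\Big(\frac{\eta_*}{h\bar\rho}\Big)\Big).
\]
Hence $|\bar\rho-\rho^r|\le C_h\eta_*$ on the interval where $\bar\rho\ge C_h'\eta_*$ and $z\le z_+$, with $C_h'$ large. At its ends, $\bar\rho$ is within $C_h\eta_*$ of $0$ and of $1$. Both densities are monotone with values in $[0,1]$, so the bound extends to all $z$.

If $z\le z_-$, then $\bar\rho\le C\nu$ and the weights are bounded. If $z\ge z_-$, then $1-\xi\le2y$, so $W_3\le\sqrt{A/t}+2\vartheta^2/t$, while $W_1\le\vartheta^2/t$. As $\bar\rho\vartheta^2=\nu$, this proves \eqref{w5}.
\end{proof}

\subsection{Approximate solution}

We look for a planar state $\tilde U$ determined by a small vector $V=(v_1,v_2,v_3)$ through
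\begin{align}\label{state}
\pi=\bar c(1+v_3-v_1),\qquad u=j\bar c(1+v_3+v_1)e_1,\qquad\rho=\frac{\pi^j}{1+v_2},\qquad\theta=\theta_+\pi^2(1+v_2).
\end{align}
Then $p=\pi^{j+2}/\gamma$ and $S=S_++\gamma\log(1+v_2)$. In the variables $(t,x_1)$, the planar equations are
\[
\big(\p_t+(u_1\pm\pi)\p_1\big)(u_1\pm j\pi)+jv_2\pi\p_1\pi=\frac\e\rho\Big(\p_1(\mu_*\theta^\alpha\p_1u_1)\pm\frac{\pi Q}{\gamma\theta}\Big),\qquad Dv_2=\frac{\e(1+v_2)Q}{\gamma\rho\theta}.
\]
Divide the first two by $2j\bar c$ and use \eqref{chain}. The system becomes $\mathcal R(V)=0$, where
\begin{align*}
\mathcal R_1&=\p_tv_1+\big(-2+(j-1)v_3+bv_1\big)(\ps+g)v_1+J-\mathcal V_1,\\
\mathcal R_2&=\p_tv_2+\big(-1+j(v_1+v_3)\big)\ps v_2-\mathcal V_2,\\
\mathcal R_3&=\p_tv_3+\big(bv_3+(j-1)v_1\big)(\ps+g)(1+v_3)+J-\mathcal V_3,\\
J&=\tfrac12v_2(1+v_3-v_1)(\ps+g)(1+v_3-v_1),
\end{align*}
and the $\mathcal V_i$ are the viscous terms. In general, $\cN(\tilde U)=(\p\tilde U/\p V)\mathcal R(V)$. Since $\bar c^{2\alpha-2-j}=\bar\rho^{-\sigma}$, the chain rule gives
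\begin{align}\label{visc}
\mathcal V_i=\bar\e\big\{\mathsf B_i(V)\ps\mathbf g+\mathsf C_i(V)[\mathbf g,\mathbf g]\big\},\qquad\mathbf g=(g,\ps v_1,\ps v_2,\ps v_3).
\end{align}
Here $\mathsf B_i(V)$ and $\mathsf C_i(V)$ are linear and bilinear forms, smooth near $V=0$ and independent of $\e,t,z$. For some constants $d_1,d_2$,
\begin{align}\label{diag}
\mathsf B_3(0)\ps\mathbf g=d_*\ps(g+\ps v_3)+d_1\ps^2v_1+d_2\ps^2v_2,\qquad d_*=\theta_+^\alpha\Big(\frac{\mu_*}2+\frac{\kappa_1}{j\gamma}\Big)>0 .
\end{align}

Define the transport operators
\[
\mathcal P_1=\p_t-2(\ps+g),\qquad\mathcal P_2=\p_t-\ps,\qquad\mathcal P_3=\p_t+\tau^{-1}.
\]
Let $\chi\ge0$ be a fixed smooth function of $\Theta/T_*$, equal to $1$ for $\Theta\le T_*$ and to $0$ for $\Theta\ge2T_*$. Then $\chi=\cO(1)$, and $|z|\le C|\log\e|$ on its support by \eqref{w1}. We shall solve, to high order, the truncated system
\[
\mathcal R^\chi(V):=\mathcal PV+\chi\big(\mathcal R(V)-\mathcal PV\big)=0 .
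\]
The leading correction is given by a Burgers-type equation.

\begin{Lem}\label{burgers}
For $K$ large, the problem
\[
\mathcal P_3w+\chi\big[bw\ps w-d_*\e\ps(g+\ps w)\big]=0,\qquad w|_{t=0}=0,
\]
has a global smooth solution. It vanishes where $\Theta_0>2T_*$, and $w=\cO(K^{-1}\sqrt{A/\tau})$.
\end{Lem}

\begin{proof}
{\bf Step 1.} We first prove a maximum principle. Let $f$ be a smooth solution of
\[
\mathcal P_3f=\beta_2f_{zz}+\beta_1f_z+\beta_0f+F,\qquad f|_{t=0}=0,
\]
where $\beta_2\ge0$, and $\beta_i,F$ vanish for large $|z|$. Suppose that for $k\le k_0$,
\[
|\p_z^k\beta_i|\le\iota/\tau,\qquad|\p_z^kF|\le G/\tau,\qquad\text{where }0<G=\cO(G).
\]
We claim that there is $C'$, depending on $k_0$ and the bounds for $G$, such that if $C'\iota\le1$, then
\begin{align}\label{mp}
|\p_z^kf(t,z)|\le\frac C{\tau(t,z)}\int_0^t\Big(\frac{\tau(t,z)}{\tau(t',z)}\Big)^{C'\iota}G(t',z)\,dt',\qquad k\le k_0 .
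\end{align}
Since $\tau_t=1$, the functions $f_k=\p_z^k(\tau f)$ satisfy
\[
|\p_tf_k-\beta_2\p_z^2f_k|\le\frac{C\iota}\tau\Big(|\p_zf_k|+\sum_{i\le k}|f_i|\Big)+CG .
\]
Let $H$ be $C''$ times the sum of the integral in \eqref{mp} and $\varsigma\tau^{C'\iota}$, where $\varsigma>0$. Then $H_t=C'\iota H/\tau+C''G$, and $|H_z|+|H_{zz}|\le CH$ with $C$ independent of $C',C''$. The $f_k$ have compact support in $z$. At a first point where some $|f_k|$ reaches $H$, we would therefore have $H_t\le C\iota H/\tau+CG$. This is false if $C'$ and $C''$ are large. Letting $\varsigma\to0$ proves \eqref{mp}.

{\bf Step 2.} The equation for $w$ has this form, with $\beta_2=\chi d_*\e/\ell^2$ and $F=\chi d_*\e\ps g$. Add $\varsigma\p_z^2$ and use the usual $H^k$ estimates, which are uniform in $\varsigma$. This gives a smooth solution for as long as $w_z$ stays bounded. By \eqref{w2} and \eqref{w4},
\[
\e/\ell^2\le1/(K\tau),\qquad\tau F=\cO(\e/\ell)=\cO\big(K^{-1}\sqrt{A/\tau}\big).
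\]
Assume on some time interval that $|\p_z^kw|\le K^{-1/2}y$ for $k\le k_0$. Then we may take $\iota=CK^{-1/2}$. For $C'\iota\le\frac14$, \eqref{mp} gives
\[
|\p_z^kw|\le CK^{-1}\sqrt{A/\tau}\le CK^{-1}y .
\]
This improves the assumption, so the solution is global and obeys this bound. The time derivatives are estimated inductively from the equation, using $\Theta\le\tau$.
\end{proof}

Write $V=(0,0,w)+V'$ with $V'=(v_1,v_2,v_3')$. Then $\mathcal R^\chi(V)=\mathcal LV'+\chi\mathcal F(V')$, where
\begin{gather*}
\mathcal L_1=\mathcal P_1,\qquad\mathcal L_2=\mathcal P_2,\qquad\mathcal L_3f=\mathcal P_3f+\chi\big[b\ps(wf)-d_*\e\ps^2f\big],\\
\mathcal F_1=\big((j-1)v_3+bv_1\big)(\ps+g)v_1+J-\mathcal V_1,\qquad\mathcal F_2=j(v_1+v_3)\ps v_2-\mathcal V_2,\\
\mathcal F_3=\frac{v_3^2}\tau+bv_3'\ps v_3'+(j-1)v_1(\ps+g)(1+v_3)+J-\big[\mathcal V_3-d_*\e\ps(g+\ps v_3)\big].
\end{gather*}
We say that a correction $V'$, or a source $F$, \emph{has size} $\Lambda$ if, respectively,
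\begin{align*}
v_1&=\cO(\Lambda\delta W_1),&v_2&=\cO(\Lambda\delta^2W_2),&v_3'&=\cO(\Lambda W_3),\\
F_1&=\cO(\Lambda\delta W_1/\ell),&F_2&=\cO(\Lambda\delta^2W_2/\ell),&F_3&=\cO(\Lambda W_3/\Theta).
\end{align*}

\begin{Lem}\label{lin}
(i) If $F$ has size $\Lambda$, then $\mathcal LV'=\chi F$ has a smooth solution of size $\Lambda\delta^{-1/2}$, with $v_1=v_2=0$ for $t\ge2T_*$ and $v_3'=0$ where $\Theta_0>2T_*$.

(ii) $\mathcal F(0)$ has size $\delta^2$. If $V'$ has size $\delta$ and $\dot V$ has size $1$, then the differential $d\mathcal F(V')\dot V$ has size $\delta$, uniformly in the constants of these bounds.
\end{Lem}

\begin{proof}
{\bf Step 1.} We solve the third equation with zero initial data. The coefficients of $\mathcal L_3-\mathcal P_3$ are $\cO(1/(K\tau))$. For $t\le2T_*$, \eqref{mp} with $G=C\Lambda\Theta_0/\Theta$ gives
\[
|\p_z^kv_3'|\le C\Lambda(1+2T_*/\nu)^{C/K}|\log\e|\,W_3\le\Lambda\delta^{-1/2}W_3
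\]
if $K$ is large. For later times, $\tau v_3'$ is independent of $t$. The time derivatives again follow from the equation.

{\bf Step 2.} Let $\mathcal X_k=\ell\p_t-k\p_z$ for $k=1,2$. Then $\ell\mathcal P_2v_2=\mathcal X_1v_2$ and $\bar c\ell\mathcal P_1v_1=\mathcal X_2(\bar cv_1)$. The function $y\Theta_0$ decreases in $z$, and
\[
-\frac{y'}y=\frac{2e^z}{\xi_-+e^z}-1-y\le1-y .
\]
Hence $\Theta_0'\le(1-y)\Theta_0$. Using $\ell_t=y=\xi'/\xi$, we find
\begin{align}\label{comm}
\mathcal X_k\Big[\xi^{1/k}\Big(t+\frac{\Theta_0}k\Big)\Big]=\xi^{1/k}\Big[\Big(1-\frac yk\Big)\Theta_0-\Theta_0'\Big]\ge0,\qquad[\mathcal X_k,\xi^{-1/k}\p_t]=0 .
\end{align}
Call a weight \emph{$k$-admissible} if it increases by at most a fixed factor along the forward flow of $\mathcal X_k$. By \eqref{comm}, $(\xi^{1/k}\Theta)^{-1}$ is $k$-admissible. So is every nonnegative power of $\bar\rho$. Now
\[
W_2=\frac{\nu^{3/2}\bar\rho^{\gamma/2-q}}{\xi\Theta},\qquad\bar cW_1\asymp\min\Big\{\frac{\nu\bar\rho^{(3\gamma-1)/4-q}}{\xi^{1/2}\Theta},\ \nu^{1/2}\bar\rho^{\gamma/2-q}\Big\},
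\]
and $q\le\gamma/2\le(3\gamma-1)/4$. Thus $W_2$ is $1$-admissible and $\bar cW_1$ is $2$-admissible.

Let $G$ be $k$-admissible, and let $f_0=\cO(G)$ be supported in $\operatorname{supp}\chi$. Solve $\mathcal X_kf=f_0$ by taking $-f$ to be the integral of $f_0$ along the whole forward orbit. Along an orbit, $t$ increases and $z$ decreases with speed $k$. So $f=0$ for $t\ge2T_*$, and the orbit meets $\operatorname{supp}\chi$ in a set of parameter length at most $C|\log\e|$. By \eqref{comm},
\[
|\xi^{-i/k}\p_t^if|\le C|\log\e|\,(\xi^{1/k}\Theta)^{-i}G .
\]
The $z$-derivatives follow from $k\p_zf=\ell\p_tf-f_0$ and $\ell\le\Theta$. Hence $f=\cO(|\log\e|G)$, which proves (i).

{\bf Step 3.} For (ii), put $Y=y+\delta W_1$. By Lemmas \ref{sr} and \ref{burgers},
\[
V=\cO(\delta),\qquad V,\dot V=\cO(Y),\qquad v_3,\dot v_3=\cO(y),\qquad Y\le2\ell/\Theta .
\]
By \eqref{visc} and \eqref{w4}, each $\mathcal V_i$ and its differential are
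\[
\cO(\bar\e Y/\ell^2)=\cO\big(\bar\e/(\ell\Theta)\big)=\cO(\delta^4W_2/\ell).
\]
So the viscous terms of $\mathcal F_1,\mathcal F_2$ have size $\delta^2$. Their other terms vanish at $V'=0$. Since $dJ=\cO(\delta^2W_2Y/\ell)$, the differentials of these terms are $\cO(\delta^2W_1/\ell)$ and $\cO(\delta^3W_2/\ell)$, respectively, as required.

In $\mathcal F_3$, the first four terms reduce at $V'=0$ to $w^2/\tau=\cO(A/\tau^2)=\cO(\delta^4W_3/\Theta)$. Their differentials are, in order,
\[
\cO(\delta W_3/\tau),\qquad\cO(\delta W_3^2/\ell),\qquad\cO(\delta W_1y/\ell),\qquad\cO(\delta^2W_2Y/\ell).
\]
All of these are $\cO(\delta W_3/\Theta)$ by \eqref{w3}. By \eqref{visc} and \eqref{diag}, the last bracket in $\mathcal F_3$ has three parts, which we estimate with \eqref{w4}. Note that $\bar\e=\cO(y\Theta_0)$ and $W_1/\ell\le1/\Theta$.
\begin{itemize}
\item The term $d_*(\bar\e-\e)\ps(g+\ps v_3)$ and its differential are $\cO(\delta^4y^2\Theta_0/\ell^2)=\cO(\delta^4W_3/\Theta)$.
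\item The term $\bar\e(d_1\ps^2v_1+d_2\ps^2v_2)$ vanishes at $V'=0$. Its differential is $\cO(\delta y\Theta_0W_1/\ell^2)=\cO(\delta W_3/\Theta)$.
\item The rest is at least quadratic in $(V,\mathbf g,\ps\mathbf g)$. Together with its differential, it is
\[
\cO(\bar\e Y^2/\ell^2)=\cO\big(\delta^4\Theta_0y^2/\ell^2+\delta^2y\Theta_0W_1^2/\ell^2\big)=\cO(\delta^2W_3/\Theta).
\]
\end{itemize}
This proves (ii).
\end{proof}

We return to the variables $(t,x)$. The following quantity measures how far a state is from an inviscid 3-rarefaction wave:
\begin{align*}
\Gamma[U](t)=\sup_x\Big\{&\inf_{\omega\ge0}\Big(|\nabla u-\omega\,e_1\otimes e_1|+\big|\theta^{-1/2}\nabla\theta-\sqrt{R/\gamma}\,\omega e_1\big|\Big)\\
&+\frac{\e\theta^\alpha}\rho\Big(\frac{|\nabla u|^2}\theta+\frac{|\nabla\theta|^2}{\theta^2}+\frac{|\nabla^2u|}{\theta^{1/2}}+\frac{|\nabla^2\theta|}\theta\Big)\Big\}.
\end{align*}

\begin{Prop}\label{app}
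There is $C_0$ such that for every $N$ one can choose $M,K$ and, for small $\e$, a smooth planar state $\tilde U$ satisfying
\begin{gather}
\e^{C_0}\le\tilde\rho,\tilde\theta\le C_0,\qquad|\tilde u|\le C_0,\qquad|\p_1\tilde u|\le C_0(t+\e)^{-1},\label{p1}\\
|\p_t^i\p_1^k\tilde U|\le\e^{-C_0}(1+t)^{-1}\quad(1\le i+k\le5),\qquad\|\tilde U-U_\pm\|_{H^5(\R_\pm)}\le\e^{-C_0}(1+t),\label{p2}\\
\int_0^\infty\Gamma[\tilde U]\,dt\le|\log\e|,\qquad\|\cN(\tilde U)\|_{H^3(\R)}\le\e^N(1+t)^{-17/16},\label{p3}\\
\sup_{t\ge h}\|\tilde\bU-\bU^r\|_{L^\infty}\le C_h\e^{a_*}.\label{p4}
\end{gather}
The constant $C_0$ does not depend on $N$. As $\e\to0$, $\tilde\bU(0,x_1)$ tends to the Riemann data for $x_1\neq0$.
\end{Prop}

\begin{proof}
{\bf Step 1.} Set $V'_0=0$ and solve $\mathcal LV'_{i+1}=-\chi\mathcal F(V'_i)$ by Lemma \ref{lin}. By induction, $V'_{i+1}-V'_i$ has size $\delta^{(i+3)/2}$, and every $V'_i$ has size $\delta$. Stop at an index $i\ge1$ with $\delta^{i/2}\le(\nu/T_*)^{1/8}$, and let $\tilde U$ be given by \eqref{state} with $V=(0,0,w)+V'_i$. Then $\mathcal R^\chi(V)=\chi(\mathcal F(V'_i)-\mathcal F(V'_{i-1}))$ has size $\delta^{i/2}$.

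By \eqref{w1} and \eqref{w3}, a source of size $1$ is $\cO(1/(\ell\Theta))$. The same bound holds for $\mathcal R(V)-\mathcal PV$, because it differs from $\mathcal F(V_i')$ only by $bw\ps w+b\ps(wv_3')-d_*\e\ps(g+\ps v_3)$ in the third component. Since $\Theta\ge\nu$ everywhere and $\Theta\ge T_*$ where $\chi\ne1$,
\[
\mathcal R(V)=\mathcal R^\chi(V)+(1-\chi)\big(\mathcal R(V)-\mathcal PV\big)=\cO\big(T_*^{-1/8}\Theta^{-7/8}\ell^{-1}\big).
\]
Each $x_1$-derivative costs at most a factor $C/(\bar c\ell)\le C\nu^{-(\gamma+1)/2}$. Also $dx_1\le\ell\,dz$ and $\ell\ge\sqrt{A\Theta}$. Thus \eqref{w1} gives
\[
\|\cN(\tilde U)\|_{H^3(\R)}^2\le\e^{-C}T_*^{-1/4}\int_\R\Theta^{-9/4}dz\le\e^{-C}T_*^{-1/4}(1+t)^{-17/8}.
\]
The exponent $C$ is independent of $M$ and $K$, since multiplicative constants can be absorbed in $\e^{-1}$. Taking $M$ large gives the second bound in \eqref{p3}.

{\bf Step 2.} We have $V=\cO(\delta)$, $V/\ell=\cO(1/(K\Theta))$ and $\mathbf g=\cO(1/\Theta)$. With \eqref{chain} and $\Theta\ge t+\nu$, this yields \eqref{p1} and the first part of \eqref{p2}. For $\pm z\ge0$, the difference $\tilde U-U_\pm$ and its $x_1$-derivatives up to order five are bounded by $\e^{-C}e^{-|z|}$. Moreover $dx_1\le C(1+t)e^{|z|}dz$, and the curve $z=0$ lies in $|x_1|\le C(1+t)$. This gives the second part of \eqref{p2}.

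On the wave curve, $\bU$ is a Lipschitz function of the density, and \eqref{state} gives $|\tilde\bU-\bar\bU|\le C\bar\rho|V|$. Hence \eqref{p4} and the limit at $t=0$ follow from Lemma \ref{sr}.

{\bf Step 3.} In the definition of $\Gamma$ take $\omega=jg$, for which the first part vanishes when $V=0$. By \eqref{w4},
\[
\Gamma[\tilde U]\le C\sup_z\Big(\frac{|V|+|V_z|}\ell+\frac{\bar\e}{\ell\Theta}\Big)\le\frac C{K(t+\e)} .
\]
For $t\ge2T_*$ only $v_3$ is nonzero. On its support, $\Theta_0\le2T_*$ and $y\ge A/(2T_*)$, so $|v_3|+|\p_zv_3|\le C(T_*/t)^{1/2}$ and $1/\ell\le2T_*/(At)$. Everywhere we have $\bar\e/(\ell\Theta)\le A^{-1/2}t^{-3/2}$. Therefore $\Gamma[\tilde U]\le CT_*^{5/2}t^{-3/2}$ for $t\ge2T_*$. Splitting the integral at $t=T_*^5$, we obtain
\[
\int_0^\infty\Gamma[\tilde U]\,dt\le CK^{-1}(5M+1)|\log\e|+C\le|\log\e|
\]
for $K$ large and $\e$ small.
\end{proof}

\subsection{Ansatz}

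The profile in \eqref{data} is that of $\tilde U(0)$. To carry the oscillation at $x_1=\pm\infty$, we use periodic solutions as in \cite{HXY,HLWX}. In this subsection the exponents $C$ may depend on $B$, but not on $N$ or $N_0$.

\begin{Lem}\label{per}
If $N_0$ is large, \eqref{NS} has global periodic solutions $U_\pm+\Phi_\pm$ whose initial conserved variables are those of $U_\pm$ plus $P_0$. They satisfy
\[
\|\Phi_\pm(t)\|_{H^5(\Torus_L^3)}+\|\p_t\Phi_\pm(t)\|_{H^3(\Torus_L^3)}\le\e^{-C}\eta\,e^{-\e^Ct}.
\]
\end{Lem}

The proof is given in the appendix. Fix a smooth $\chi_1(x_1)$, equal to $0$ for $x_1\le-1$ and to $1$ for $x_1\ge1$, and define
\begin{align}\label{ansatz}
\hat U=\tilde U+(1-\chi_1)\Phi_-+\chi_1\Phi_+ .
\end{align}

\begin{Lem}\label{er}
There is $C_0$ such that for every $N$ one can choose $\tilde U$ and $N_0$ so that, for small $\e$ and $s=3$,
\begin{align}\label{H}
\begin{gathered}
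\e^{C_0}\le\hat\rho,\hat\theta\le C_0,\qquad|\hat u|\le C_0,\qquad|\nabla\hat u|\le\frac{C_0}{t+\e},\\
\|\nabla\hat U\|_{H^s_{ul}}+\|\p_t\hat U\|_{H^{s-1}_{ul}}\le\frac{\e^{-C_0}}{1+t},\qquad\int_0^\infty\Gamma[\hat U]\,dt\le C_0|\log\e|,
\end{gathered}
\end{align}
and the data \eqref{data} satisfy
\[
\|U(0)-\hat U(0)\|_{H^3(\Omega_L)}+\|\cN(\hat U)\|_{L^1\cap L^2(0,\infty;H^3(\Omega_L))}+\|\hat U-\tilde U\|_{L^\infty_{t,x}}\le\e^N .
\]
\end{Lem}

\begin{proof}
Apply Proposition \ref{app} with $N+B+1$ in place of $N$. By Lemma \ref{per}, the terms added in \eqref{ansatz} are bounded by $\e^{-C}\eta(1+t)^{-3}$ in $H^5_{ul}$, and their time derivatives obey this bound in $H^3_{ul}$. This gives \eqref{H} and the $L^\infty$ bound. For $\pm x_1\ge1$,
\[
\cN(\hat U)-\cN(\tilde U)=\cN(\tilde U+\Phi_\pm)-\cN(\tilde U)-\cN(U_\pm+\Phi_\pm)+\cN(U_\pm).
\]
The time derivatives cancel in this second difference, and its $H^3$ norm is at most
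\[
\e^{-C}\|\tilde U-U_\pm\|_{H^5(\R_\pm)}\|\Phi_\pm\|_{H^5}\le\e^{-C}\eta(1+t)^{-2}.
\]
On $|x_1|\le1$, the same bound follows directly from Lemma \ref{per}. The same argument, applied to the map from the conserved variables to $U$, gives $\|U(0)-\hat U(0)\|_{H^3}\le\e^{-C}\eta$. It remains to take $N_0$ large.
\end{proof}

\section{Vanishing Viscosity Limit}

\subsection{The perturbation system}

In this section $\Omega$ is $\Omega_L$ or $\Torus_L^3$, $s\ge3$ is an integer, and $\hat U$ is any state on $\Omega$ satisfying \eqref{H}. Hats denote quantities evaluated at $\hat U$. Put
\[
\Phi=(\phi,\psi,\zeta)=U-\hat U,\qquad\mathsf k=\e\theta^\alpha/\rho,\qquad\mathbb L=\mu_1\Delta+(\mu_1+\lambda_1)\nabla\dv .
\]
Then $\cN(U)=0$ becomes
\begin{align}\label{pert}
\begin{cases}
\phi_t+u\cdot\nabla\phi+\dv\psi=G_0,\\
\psi_t+R\hat\theta\nabla\phi-\hat{\mathsf k}\,\mathbb L\psi=G_1,\\
\zeta_t-\kappa_1\hat{\mathsf k}\Delta\zeta=G_2,
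\end{cases}
\end{align}
where, with $[f]=f(U)-f(\hat U)$,
\begin{align*}
G_0&=-\psi\cdot\nabla\log\hat\rho-\hat\cN_0,\\
G_1&=-[u\cdot\nabla u]-R\nabla\zeta-R\zeta\nabla\log\rho+[\mathsf k]\,\mathbb Lu+\alpha[\mathsf k\,\theta^{-1}\mathbb S(u)\nabla\theta]-\hat\cN_1,\\
G_2&=-[u\cdot\nabla\theta]-R[\theta\dv u]+\kappa_1[\mathsf k]\Delta\theta+\big[\mathsf k\big(\alpha\kappa_1\theta^{-1}|\nabla\theta|^2+\mathbb S(u):\nabla u\big)\big]-\hat\cN_2 .
\end{align*}

\subsection{A priori estimates}

For $0\le k\le s$, define
\[
\mathcal D_k=\|\nabla\phi\|_{H^{k-1}}+\|\nabla(\psi,\zeta)\|_{H^k},\qquad E_k=\sup_{[0,t_1]}\|\Phi\|_{H^k}^2+\int_0^{t_1}\mathcal D_k^2\,dt,
\]
where the first term of $\mathcal D_0$ is omitted.

\begin{Prop}\label{ape}
Given $s$ and $C_0$, there are $C_1,\e_1>0$ with the following property. Let $\e<\e_1$ and $\e^{C_0}\le L\le\e^{-C_0}$. Suppose that \eqref{H} holds and that
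\[
\mathsf r:=\|\Phi(0)\|_{H^s}+\|\cN(\hat U)\|_{L^1\cap L^2(0,\infty;H^s)}\le\e^{2C_1}.
\]
Then \eqref{pert} has a unique global solution $\Phi\in C([0,\infty);H^s(\Omega))$, and $E_s^{1/2}\le\e^{-C_1}\mathsf r$ with $t_1=\infty$.
\end{Prop}

\begin{proof}
We write $f\lesssim f'$ for $f\le\e^{-C}f'$, with $C$ depending only on $s$, $C_0$ and the gas. The constants in the Sobolev and product inequalities on $\Omega$ are $\lesssim1$. Local existence, uniqueness and propagation of smoothness are standard while $\rho$ and $\theta$ are bounded below; see \cite{MNd}. So it suffices to estimate a solution on $[0,t_1]$ under the a priori assumption $E_s\le\e^{C_2}$. We take $C_2$ so large that
\[
\mathsf d:=|\phi|+\hat\theta^{-1/2}|\psi|+\hat\theta^{-1}|\zeta|\le\e .
\]

{\bf Step 1.} Let $\varsigma=S-\hat S$, and define the relative entropy by
\[
\cH=\tfrac12\rho|\psi|^2+\cH_0,\qquad\cH_0=\rho\theta-\rho\hat\theta(\gamma+\varsigma)+\hat p .
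\]
We have $\cH_0=\rho\hat\theta\{R\Psi(\hat\rho/\rho)+\Psi(\theta/\hat\theta)\}$ with $\Psi(r)=r-1-\log r$. Hence $\cH\asymp\hat\rho\hat\theta\mathsf d^2$, and
\begin{align}\label{coer}
\cH_0\ge\tfrac14\rho\hat\theta\big(R\phi^2+\log^2(\theta/\hat\theta)\big)\ge\frac{\rho\hat\theta\varsigma^2}{4\gamma}.
\end{align}
Using $\nabla\hat p/\hat\rho=\gamma\nabla\hat\theta-\hat\theta\nabla\hat S$ and $\rho\theta DS=\e Q$, one computes
\begin{align}\label{rel}
\begin{aligned}
&\cH_t+\dv\big(u\cH+(p-\hat p)\psi\big)+\mathcal Q\\
&\qquad=\e\psi\cdot\big(\dv\cT-e^\phi\dv\hat\cT\big)+\e\zeta\Big(\frac Q\theta-e^\phi\frac{\hat Q}{\hat\theta}\Big)+\e\frac{\cH_0\hat Q}{\hat\rho\hat\theta}+\mathcal I,
\end{aligned}
\end{align}
where
\begin{align*}
\mathcal Q&=\rho\,\psi\cdot\nabla\hat u\cdot\psi+R\cH_0\dv\hat u+\rho\varsigma\,\psi\cdot\nabla\hat\theta,\\
\mathcal I&=-\rho\psi\cdot\hat\cN_1+(\cH_0-\rho\zeta)\big(\hat\cN_2/\hat\theta-R\hat\cN_0\big)+R\hat\cN_0(\cH_0-\rho\theta+\hat\rho\hat\theta).
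\end{align*}
Clearly $|\mathcal I|\lesssim|\hat\cN||\Phi|$. Let $\Gamma=\Gamma[\hat U]$. By its definition, for a suitable $\omega\ge0$ at each point,
\[
\mathcal Q\ge\omega\Big(\rho\psi_1^2+R\cH_0+\rho\varsigma\psi_1\sqrt{R\hat\theta/\gamma}\Big)-C\Gamma\cH\ge-C\Gamma\cH .
\]
The last step completes the square and uses \eqref{coer}.

The viscous terms in \eqref{rel} equal $\e\psi\cdot\dv[\cT]+\e\zeta[Q]/\theta$, up to an error bounded by
\[
C\e\mathsf d^2\big(\hat\theta^{1/2}|\dv\hat\cT|+|\hat Q|\big)\le C\Gamma\cH .
\]
Up to a divergence, these two main terms are
\[
-\e\nabla\psi:[\cT]-\e\nabla\frac\zeta\theta\cdot[\kappa\nabla\theta]+\e\frac\zeta\theta[\cT:\nabla u].
\]
Note that $[\cT]=\theta^\alpha\mathbb S(\psi)+[\theta^\alpha]\mathbb S(\hat u)$ and $|\mathbb S(\psi)|^2\le C\,\mathbb S(\psi):\nabla\psi$. By Cauchy's inequality, the last expression is at most
\[
-c\e\hat\theta^\alpha\Big(\mathbb S(\psi):\nabla\psi+\frac{|\nabla\zeta|^2}{\hat\theta}\Big)+C\e\hat\theta^\alpha\mathsf d^2\Big(|\nabla\hat u|^2+\frac{|\nabla\hat\theta|^2}{\hat\theta}\Big).
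\]
The second term is again bounded by $C\Gamma\cH$. Since $\int\mathbb S(\psi):\nabla\psi\ge\mu_1\|\nabla\psi\|^2$, we arrive at
\[
\frac d{dt}\int\cH+\e^C\mathcal D_0^2\le C\Gamma\int\cH+\e^{-C}\|\hat\cN\|\Big(\int\cH\Big)^{1/2}.
\]
By \eqref{H}, the Gronwall factor is at most $\e^{-CC_0}$. Thus
\begin{align}\label{E0}
E_0\lesssim\mathsf r^2 .
\end{align}

{\bf Step 2.} Let $1\le k\le s$, and put
\[
\mathsf j_k=\mathcal D_{k-1}+(1+t)^{-1}\|\Phi\|+\|\Phi\|_{H^s}\mathcal D_s+\|\hat\cN\|_{H^s},\qquad\int_0^{t_1}\mathsf j_k^2\,dt\lesssim E_{k-1}+E_s^2+\mathsf r^2 .
\]
Apart from $\hat\cN$, the sources $G_1,G_2$ consist of three kinds of terms: terms linear in $\nabla(\psi,\zeta)$; products of $\Phi$ with derivatives of $\hat U$; and products of the forms $\Phi\nabla\Phi$, $\nabla\Phi\nabla\Phi$ and $\Phi\nabla^2(\psi,\zeta)$. Therefore \eqref{H} gives
\begin{align}\label{G}
\|G_0\|_{H^k}+\|(G_1,G_2)\|_{H^{k-1}}\lesssim\mathsf j_k .
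\end{align}
For $|\beta|=k-1$ let $\varphi=\nabla\p^\beta\phi$. Differentiating the first equation of \eqref{pert}, we get
\[
\frac12\frac d{dt}\|\varphi\|^2+\int\varphi\cdot\nabla\dv\p^\beta\psi\le C\|\nabla\hat u\|_{L^\infty}\|\nabla^k\phi\|^2+\e^{-C}\mathsf j_k\|\nabla^k\phi\| .
\]
Since $\varphi$ is a gradient, the integral on the left equals $\mu_*^{-1}\int\varphi\cdot\p^\beta\mathbb L\psi$. By the second equation,
\[
\mathbb L\psi=\p_t(\psi/\hat{\mathsf k})+(R\hat\theta/\hat{\mathsf k})\nabla\phi+G_1',\qquad\|G_1'\|_{H^{k-1}}\lesssim\mathsf j_k .
\]
The commutator of $\p^\beta$ with $\hat\theta/\hat{\mathsf k}$, applied to $\nabla\phi$, also has norm $\lesssim\mathsf j_k$. Moreover,
\[
\int\varphi\cdot\p_t\p^\beta(\psi/\hat{\mathsf k})=\frac d{dt}\int\varphi\cdot\p^\beta(\psi/\hat{\mathsf k})+\int\p^\beta\phi_t\,\dv\p^\beta(\psi/\hat{\mathsf k}),
\]
and the last integral is $\lesssim(\|\nabla^k\phi\|+\mathsf j_k)\mathsf j_k$ in absolute value. Hence
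\[
Y_k=\sum_{|\beta|=k-1}\Big(\frac{\mu_*}2\|\varphi\|^2+\int\varphi\cdot\p^\beta(\psi/\hat{\mathsf k})\Big)
\]
satisfies, for some $C_3$,
\[
Y_k'+\e^{C_3}\|\nabla^k\phi\|^2\le\frac C{t+\e}\|\nabla^k\phi\|^2+\e^{-C}\mathsf j_k^2,\qquad\|\nabla^k\phi\|^2\le CY_k+\e^{-C}E_{k-1}.
\]
For $t\ge2C\e^{-C_3}$, the first term on the right is absorbed by the damping. Before that time, it produces a Gronwall factor bounded by a fixed power of $\e^{-1}$. Consequently,
\begin{align}\label{dens}
\sup_{[0,t_1]}\|\nabla^k\phi\|^2+\int_0^{t_1}\|\nabla^k\phi\|^2dt\lesssim E_{k-1}+E_s^2+\mathsf r^2 .
\end{align}

{\bf Step 3.} Apply $\p^\beta$ to the last two equations of \eqref{pert}, and test them with $-\mathbb L\p^\beta\psi$ and $-\Delta\p^\beta\zeta$. The commutators with $\hat\theta$ and $\hat{\mathsf k}$ have norm $\lesssim\mathsf j_k$, and $\|\mathbb Lf\|\ge c\|\nabla^2f\|$. By \eqref{G},
\[
\sup_{[0,t_1]}\|\nabla^k(\psi,\zeta)\|^2+\int_0^{t_1}\|\nabla^{k+1}(\psi,\zeta)\|^2dt\lesssim\mathsf r^2+\int_0^{t_1}\big(\|\nabla^k\phi\|^2+\mathsf j_k^2\big)dt .
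\]
Together with \eqref{dens}, this gives $E_k\lesssim E_{k-1}+E_s^2+\mathsf r^2$. Starting from \eqref{E0}, we conclude that $E_s\lesssim\mathsf r^2+E_s^2$. If $C_1$ is large, a continuity argument yields $E_s\le\e^{-2C_1}\mathsf r^2<\e^{C_2}$ on every interval of existence. So the solution is global.
\end{proof}

\subsection{Proof of Theorem \ref{mt}}

Take $C_0$ from Lemma \ref{er}, enlarged so that $C_0\ge B+1$. Take $C_1$ from Proposition \ref{ape} with $s=3$. Neither constant depends on $N$, so we may now choose $N\ge2C_1$ as large as we wish, and then $M,K,N_0,\e_0$. By Lemma \ref{er} and Proposition \ref{ape}, the problem \eqref{NS}, \eqref{data} has a unique global solution in the stated class, and
\[
\sup_{t\ge0}\|\bU^\e-\tilde\bU\|_{L^\infty(\R^3)}\le\e^{-C}\sup_{t\ge0}\|U^\e-\tilde U\|_{L^\infty(\R^3)}\le\e^{N-C_1-C'}\le\e .
\]
Combining this with \eqref{p4} proves \eqref{rate}. \qed

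\section{Optimality of the rate}

We now prove Theorem \ref{mt1}. In this section the constants may depend on $h$.

\subsection{Proof of \eqref{low1}}

Pass to the frame in which $u_{1+}=0$. This changes the error by at most a constant factor. The head of the fan is then at $X:=x_1-t=0$. Let $d=\sqrt\e$, and let $\eta$ denote the left side of \eqref{low1}. We may assume $\eta\le d$. On $\{|X|\le2d\}$, the state $(\rho,u,\theta)$ is within $C\eta$ of the wave, and within $Cd$ of $(1,0,\theta_+)$.

Let $\varphi=\varphi_0(t,x')\varphi_1(X/d)$. Here $\varphi_0\ge0$ is a fixed nonzero test function on $(h,2h)\times\R^2$, and $\varphi_1\in C_c^\infty(-1,1)$ is nondecreasing on $(-1,0)$ with $\varphi_1(0)=1$. Let $\tilde\varphi$ be a cut-off of the same product form, supported in $\{|X|\le2d\}$ and equal to $1$ on $\operatorname{supp}\varphi$.

{\bf Step 1.} For the constant reference state $U_+$, \eqref{rel} reads
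\[
\cH_t+\dv\big(u\cH+(p-p_+)u\big)+\e\frac{\theta_+}\theta\Big(\cT:\nabla u+\frac{\kappa|\nabla\theta|^2}\theta\Big)=\e\dv\Big(\cT u+\frac{\theta-\theta_+}\theta\kappa\nabla\theta\Big).
\]
Test it with $\tilde\varphi^2$. The relative entropy and its flux are $O(d^2)$, the support has measure $O(d)$, and $|\nabla_{t,x}\tilde\varphi|\le C/d$. By Cauchy's inequality, $\e\iint\tilde\varphi^2|\cT|^2\le C(d^2+\e d)$. Hence
\begin{align}\label{stress}
\iint_{\operatorname{supp}\varphi}|\cT|\le Cd^{1/2}.
\end{align}

{\bf Step 2.} The combination $Z=R\E+m_1$ satisfies
\[
Z_t+\dv\mathbf q=\e\dv\big(R\kappa\nabla\theta+R\cT u+\cT e_1\big),\qquad\mathbf q=R(\E+p)u+m_1u+pe_1 .
\]
Subtract the corresponding identity for the Euler wave and test with $\varphi$. The function
\[
q_1-Z=(\gamma p-\rho)u_1+O(|u|^2)
\]
is smooth in the state and has a critical point at $U_+$, since $\gamma p_+=1$. Its values on the solution and on the wave therefore differ by $O(\eta d)$. As $\varphi_t+\p_1\varphi$ and $\nabla_{x'}\varphi$ are bounded, the left side contributes $O(\eta d)$.

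On the right side, \eqref{stress} allows us to drop $\cT u$ and to replace $\cT$ by $\theta_+^\alpha\mathbb S(u)$, with an error $O(\e d^{1/2})$. The remaining flux consists of first derivatives of $\theta^{\alpha+1}$ and $u$. After one more integration by parts, we can replace the solution by the wave, with an error
\[
C\e\eta\iint|\nabla^2\varphi|\le C\e\eta/d=C\eta d .
\]
We are left with
\[
\e\Big|\iint\p_1\varphi\,\big(R\kappa(\theta^r)\p_1\theta^r+\mu_*\theta_+^\alpha\p_1u_1^r\big)\Big|\le C\eta d+C\e d^{1/2}.
\]
The bracket vanishes for $X>0$. For $-d<X<0$ it is at least $c$, and there $\p_1\varphi\ge0$. So the left side is at least $c\e$, and $\eta\ge c\sqrt\e$ for small $\e$. \qed

\subsection{Proof of \eqref{low2}}

We return to the frame $u_{1-}=0$. Let $\varrho=\e^{1/\sigma}$ and $c_*=\varrho^{1/j}$, and replace the solution by
\[
\big(\varrho^{-1}\rho,\ c_*^{-1}u,\ c_*^{-2}\theta\big)(t,c_*x).
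\]
The new functions solve \eqref{NS} with $\e=1$, and the entropy is unchanged. On the slab $\{h\le t\le2h,\ 1\le x_1\le9\}$, the rescaled wave is $\rho^r=(x_1/bt)^j$, $\theta^r=\theta_+(x_1/bt)^2$. Suppose that the left side of \eqref{low2} is at most $\eta\varrho$ with $\eta$ small. Then $u$ is bounded on the slab, and
\begin{align}\label{close}
|\rho-\rho^r|+|S-S_+|+|\theta-\theta^r|\le C\eta .
\end{align}
We have no bound on $u$ that is uniform in $\e$, so we use a test function that moves with the gas.

{\bf Step 1.} Let $x^*(h)=5e_1$, and let $\dot x^*(t)$ be the mean of $u(t)$ over the unit ball $B_1$ centered at $x^*(t)$. Let $t_1$ be the first time at which $|x_1^*-5|=1$, or $2h$ if there is none. Put
\[
\varphi=\varphi_0(|x-x^*|),\qquad I(t)=\Big(\int\varphi|\mathbb D(u)|^2dx\Big)^{1/2},
\]
where $\varphi_0$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

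With $\omega=(x-x^*)/|x-x^*|$ and $f=\omega\cdot(u-\dot x^*)$, we have $D\varphi=\varphi_0'f$. Rigid rotations about $x^*$ do not contribute to $f$, so Korn's inequality on $B_1$ gives $\|f\|_{L^2(B_1)}\le CI$. The radial derivative of $f$ is $\omega\cdot\mathbb D(u)\omega$. Integrating along rays from $B_1$ and using the monotonicity of $\varphi_0$, we obtain
\begin{align}\label{korn}
\int|D\varphi|\,dx\le C\|f\|_{L^2(B_1)}+C\int\varphi|\mathbb D(u)|\,dx\le CI .
\end{align}

{\bf Step 2.} For $\beta\ge0$, let $\Psi_\beta$ be a primitive of $\theta^{\beta-1}$. Then
\[
\theta^{-1}\dv(\kappa\nabla\theta)=\kappa_1\big(\Delta\Psi_\alpha(\theta)+|\nabla\Psi_{\alpha/2}(\theta)|^2\big).
\]
Bound the square from below by its tangent at $\nabla\Psi_{\alpha/2}(\theta^r)$, integrate by parts, and use \eqref{close}. This gives
\[
\int\frac\varphi\theta\dv(\kappa\nabla\theta)\ge\int\frac\varphi{\theta^r}\dv\big(\kappa(\theta^r)\nabla\theta^r\big)-C\eta\ge c-C\eta,
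\]
because $(\theta^r)^{\alpha+1}$ is uniformly convex in $x_1$ on the slab. Since $2\mu_1+3\lambda_1>0$, we also have $\cT:\nabla u\ge c|\mathbb D(u)|^2$. The equation $\rho DS=Q/\theta$ and \eqref{korn} now give, for small $\eta$,
\[
\frac d{dt}\int\rho(S-S_+)\varphi\ge c-C\eta+cI^2-C\eta I\ge c'(1+I^2).
\]
By \eqref{close}, it follows that $\int_h^{t_1}(1+I^2)\,dt\le C\eta$.

Thus $t_1-h\le C\eta$, and so $|x_1^*(t_1)-5|=1$. Since $\rho^r$ is strictly increasing in $x_1$, the integral $\int\rho\varphi\,dx$ changes by at least $c-C\eta$ between $h$ and $t_1$. On the other hand, by the mass equation and \eqref{korn}, it changes by at most $C\int_h^{t_1}I\,dt\le C\eta$. This is impossible when $\eta$ is below a positive constant, and Theorem \ref{mt1} is proved. \qed

\subsection{Appendix: Proof of Lemma \ref{per}}

The constant states $U_\pm$ satisfy \eqref{H} with $\Gamma=0$ and $\cN=0$. Apply Proposition \ref{ape} on $\Torus_L^3$ with $s=5$. It gives global solutions with $\|\Phi_\pm\|_{H^5}\le\e^{-C}\eta$. If $N_0$ is large, we may apply it again from any initial time $t_0$, and obtain
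\[
\sup_{t\ge t_0}\|\Phi_\pm(t)\|_{H^5}^2+\int_{t_0}^\infty\|\nabla\Phi_\pm\|_{H^4}^2dt\le\e^{-C}\|\Phi_\pm(t_0)\|_{H^5}^2 .
\]
The means of $\rho,m,\E$ are conserved, and they equal those of $U_\pm$ by \eqref{data}. Poincar\'e's inequality for these variables gives $\|\Phi_\pm\|\le\e^{-C}\|\nabla\Phi_\pm\|$. Therefore
\[
(t-t_0)\|\Phi_\pm(t)\|_{H^5}^2\le\e^{-C}\int_{t_0}^t\|\Phi_\pm\|_{H^5}^2dt'\le\e^{-C'}\|\Phi_\pm(t_0)\|_{H^5}^2 .
\]
So the norm is halved over every time interval of length $4\e^{-C'}$, which gives the exponential decay. The bound for $\p_t\Phi_\pm$ follows from \eqref{pert}. \qed

\end{document}
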